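\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\tX}{\widetilde X}
\newcommand{\tS}{\widetilde\Sigma}

\begin{document}

\title[Transition with smooth singular locus]{Obstructions to geometric transition with smooth singular locus in dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danciger's transitions from hyperbolic to anti-de Sitter structures on closed 3-manifolds are singular along a knot, while the four-dimensional examples of Riolo and Seppi are singular along a foam. We prove that no closed manifold of dimension at least four supports a transition singular along a submanifold whose components have equal cone angles. In odd dimensions no condition on the angles is needed. The main ingredient is a compactness theorem, which excludes collisions of the singular locus for all cone angles less than $2\pi$. We also construct a closed half-pipe 4-manifold singular along an embedded surface, so the obstruction is not visible at first order.
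\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the simplest kind of geometric transition, with a connected and smooth singular locus, does not occur on closed manifolds beyond dimension three. We recall the context before stating the main result, Theorem \ref{teo:main}.

\subsection*{Knots and foams}

A path of hyperbolic cone structures on a Seifert 3-manifold may collapse to the base orbifold while the cone angle tends to $2\pi$. Danciger \cite{Dan} showed that in many cases the path, once stretched along the fibres, converges to a \emph{half-pipe} structure and continues with anti-de Sitter structures. His manifolds are closed, and the singular locus is a knot.

Riolo and Seppi \cite{RS} found the same behaviour on some cusped 4-manifolds, building on work of Kerckhoff--Storm \cite{KS1} and Martelli--Riolo \cite{MR}. In their examples all the cone angles are equal, but the singular locus is a foam, with edges and vertices. They point out that it is unknown whether a hyperbolic cone 4-manifold of finite volume can be deformed at all when its singular locus is an embedded surface.

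For closed cone-manifolds with smooth singular locus and angles less than $2\pi$, Montcouquiol \cite{Mon} extended a theorem of Hodgson and Kerckhoff \cite{HK} to all dimensions: a non-trivial infinitesimal deformation must change the angles. Kerckhoff and Storm \cite{KS2} proved the related fact that compact hyperbolic manifolds with geodesic boundary are infinitesimally rigid in dimension at least four. The problem is thus whether the cone angles can change.

\subsection*{No transition in higher dimension}

Throughout the paper $n\geq4$. A \emph{pair} $(X,\Sigma)$ is a closed connected $n$-manifold with a non-empty closed submanifold of codimension two.

\begin{theorem}\label{teo:main}
No pair $(X,\Sigma)$ supports a geometric transition from hyperbolic to anti-de Sitter cone structures, singular along $\Sigma$, in which all the components of $\Sigma$ have the same cone angle. If $n$ is odd, this holds with no assumption on the cone angles.
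\end{theorem}

As in \cite{Dan,RS}, the cone angles in a transition tend to $2\pi$. What we exclude is already the hyperbolic half of the path; see Section \ref{sec:hp}.

We call a pair \emph{admissible} if it is \emph{horizontal} or \emph{malnormal} (Definition \ref{def:adm}). These are topological conditions. The first holds when the pair has a half-pipe cone structure, and the second when $X$ is hyperbolic and $\Sigma$ is totally geodesic. Theorem \ref{teo:main} follows from two rigidity results.

\begin{theorem}\label{teo:rigid}
On an admissible pair, every hyperbolic cone structure whose cone angles are equal and less than $2\pi$ is locally rigid among the structures with equal cone angles, the common angle being free to vary.

Moreover, a closed hyperbolic $n$-manifold has no non-trivial cone deformation with equal angles along an embedded totally geodesic submanifold of codimension two.
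\end{theorem}

\begin{theorem}\label{teo:odd}
If $n$ is odd, the volume is constant along every path of hyperbolic cone structures on any pair, whatever the cone angles. In particular, if $\Sigma$ is connected the cone angle is constant.
\end{theorem}

One might expect Theorem \ref{teo:main} to hold just because the intermediate half-pipe structures do not exist. This is not the case.

\begin{theorem}\label{teo:hp}
There is a circle bundle over a closed hyperbolic 3-manifold with a half-pipe cone structure singular along an embedded spacelike surface, whose components all have the same non-zero infinitesimal cone angle.
\end{theorem}

We do not settle the question of Riolo and Seppi in full. In dimension four it remains open for cusped manifolds, for pairs which are not admissible, and for unequal cone angles.

\subsection*{The proof: excluding collisions}

We follow the strategy of decreasing the cone angle, familiar in dimension three \cite{Koj,CHK,BLP}. If the angle can move at all, we show that it can take every value in $(0,2\pi)$, with bounded volume. The angles $2\pi/m$ then contradict Wang's finiteness theorem \cite{Wan}. The main step is the following.

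\begin{theorem}\label{teo:compact}
Let $(X,\Sigma)$ be admissible and let $0<\theta_1\leq\theta_2<2\pi$. Every sequence of hyperbolic cone structures with cone angles in $[\theta_1,\theta_2]$ and bounded volume subconverges, up to diffeomorphisms of the pair, to a hyperbolic cone structure on $(X,\Sigma)$.
\end{theorem}

The difficulty, well known in dimension three, is that for angles greater than $\pi$ distinct parts of the singular locus might collide. We use two observations. First, the dimension count in Frankel's theorem \cite{Fra} gives a minimum principle for the distance between two singular sheets when $n\geq4$. A collision must therefore propagate along a closed geodesic. Second, in a horizontal pair the annulus between the two colliding copies of this geodesic is crossed by a third sheet. We show that this is impossible for two sheets at minimal distance.

Theorem \ref{teo:odd} has a different and much shorter proof, which adapts Gaifullin's solution of the bellows conjecture in odd-dimensional hyperbolic space \cite{Gai}.

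\subsection*{Organisation of the paper}

Section \ref{sec:prel} contains the definitions and the topological input. Section \ref{sec:est} collects some consequences of the lower curvature bound. We prove Theorem \ref{teo:compact} in Section \ref{sec:compact}, and Theorems \ref{teo:main}, \ref{teo:rigid} and \ref{teo:odd} in Section \ref{sec:rigid}. The half-pipe example is built in Section \ref{sec:example}.

\section{Cone-manifolds with smooth singular locus}\label{sec:prel}

In this section we fix the terminology and establish a linking property of horizontal pairs.

\subsection{Hyperbolic cone structures}

A \emph{hyperbolic cone structure} on $(X,\Sigma)$ is a hyperbolic metric on $X\smallsetminus\Sigma$ which, near each component $\Sigma_i$ of $\Sigma$, has the local form
$$dr^2+\sinh^2r\,d\phi^2+\cosh^2r\,g_{\Sigma_i}.$$
Here $g_{\Sigma_i}$ is hyperbolic, and $\phi$ is defined modulo the \emph{cone angle} $\alpha_i$. The volume $A_i$ of $\Sigma_i$ is a topological invariant, by Gauss--Bonnet or Mostow rigidity. By the Schl\"afli formula, the quantity
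\begin{equation}\label{eq:E}
E=\Vol(X)+\frac1{n-1}\sum_iA_i\alpha_i
\end{equation}
is therefore constant under deformation.

We shall use two covers. The first is the universal cover $\tX$, with deck group $G=\pi_1X$. The components of the preimage $\tS$ of $\Sigma$ are the \emph{sheets}. We denote by $d$ the distance of $\tX$, by $d_P$ the intrinsic distance of a sheet $P$, and by $G_P$ its stabiliser. If the cone angles are less than $2\pi$, then $\tX$ has curvature $\geq-1$ in the sense of Alexandrov. In this case a minimising geodesic either lies in a sheet or has interior disjoint from $\tS$.

The second is the metric completion $Y$ of the universal cover of $X\smallsetminus\Sigma$. It is $\mathrm{CAT}(-1)$, since all its cone angles are infinite (see \cite{BH}). The added points form disjoint convex copies of $\Hyp^{n-2}$, the \emph{lifted sheets}. An element of $\pi_1(X\smallsetminus\Sigma)$ is either a power of a meridian or \emph{loxodromic}, with a unique axis in $Y$. This axis lies in every invariant closed convex set, so we have:

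\begin{lemma}\label{lem:acyl}
No loxodromic element preserves two distinct lifted sheets.
\end{lemma}

The \emph{separation} $s(x)$ of a singular point $x$ is the distance in $Y$ from a lift of $x$ to the union of the other lifted sheets. It is realised by a geodesic with singular endpoints and regular interior.

\subsection{Half-pipe structures and admissible pairs}\label{sec:hp}

Half-pipe space is
$$\HP^n=\{[x]\mid-x_0^2+x_1^2+\dots+x_{n-1}^2<0,\ x_0>0\}\cong\Hyp^{n-1}\times\R.$$
Its group is generated by the isometries of $\Hyp^{n-1}$, the reflection $x_n\mapsto-x_n$, and the \emph{shears}, which add to $x_n$ a linear function of the other coordinates \cite{Dan,RS}. In a \emph{half-pipe cone structure}, the local model at $\Sigma$ is obtained by cutting $\HP^n$ along $\{x_{n-1}=0,\ x_n>0\}$ and regluing by the shear $x_n\mapsto x_n+ax_{n-1}$. Up to a sign convention, $a$ is the \emph{infinitesimal cone angle}.

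The hyperbolic half of a \emph{geometric transition} is a path of hyperbolic cone structures, for $t>0$, which converges to a half-pipe cone structure as $t\to0$ after dividing $x_n$ by $t$. In particular the volume tends to $0$ and the cone angles tend to $2\pi$.

\begin{defi}\label{def:adm}
A pair is \emph{horizontal} if there is a homeomorphism $\tX\cong\Hyp^{n-1}\times\R$ such that the action of $G$ descends to an isometric action on $\Hyp^{n-1}$, and each sheet is a graph over a hyperplane. It is \emph{malnormal} if the sheets are simply connected and $G_P\cap G_{P'}=1$ whenever $P\neq P'$.
\end{defi}

In both cases the sheets of any hyperbolic cone structure are copies of $\Hyp^{n-2}$.

A pair with a half-pipe cone structure is horizontal. Indeed, the vertical lines extend across $\Sigma$ to a transversely hyperbolic foliation with Lipschitz charts. As $X$ is closed, Ehresmann's argument shows that the developing map $\tX\to\Hyp^{n-1}$ is a fibration. Its fibres are lines because $\tX$ is simply connected. Each sheet is complete and locally isometric to a hyperplane, so it maps isometrically onto it.

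\subsection{Linking numbers}

Let the pair be horizontal, and let $P,P',Q$ be distinct sheets, with $Q$ co-oriented. Two paths $\beta,\beta'$ from $P$ to $P'$ avoiding $Q$ close up to a loop by means of paths in $P$ and $P'$. We denote by $\lk_Q(\beta,\beta')$ the linking number of this loop with $Q$. It is well defined because $P$ and $P'$ are simply connected.

\begin{lemma}\label{lem:cross}
Let $(X,\Sigma)$ be horizontal and carry a hyperbolic cone structure. Suppose that $\gamma\in G\smallsetminus\{1\}$ preserves two sheets $P\neq P'$. Then there is a sheet $Q$ whose hyperplane crosses the axis of $\gamma$ in $\Hyp^{n-1}$ transversely, such that
\begin{equation}\label{eq:link}
\sum_{i\in\Z}\lk_{\gamma^iQ}(\beta,\gamma\beta)=1
\end{equation}
for every path $\beta$ from $P$ to $P'$ avoiding the sheets $\gamma^iQ$. These sheets are pairwise distinct.
\end{lemma}

\begin{proof}
The axis lies in the hyperplanes of both $P$ and $P'$. Let $B$ be the vertical strip over it bounded by $P$ and $P'$. Suppose that no sheet crosses $B$ transversely. Then the finitely many sheets meeting $B$ cut it into strips with regular interior. Any one of them is invariant under a power of $\gamma$, and by lifting it to $Y$ we contradict Lemma \ref{lem:acyl}.

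So some $Q$ crosses $B$, necessarily at a single point, and its translates are distinct. Formula \eqref{eq:link} holds for a vertical path $\beta\subset B$ and a suitable co-orientation. If we replace $\beta$ by $\beta'$, the sum changes by $\sum_i\lk_{\gamma^iQ}(\gamma\beta,\gamma\beta')-\sum_i\lk_{\gamma^iQ}(\beta,\beta')=0$.
\end{proof}

\section{Consequences of the lower curvature bound}\label{sec:est}

In this section and the next one, the cone angles lie in $[\theta_1,\theta_2]\subset(0,2\pi)$. Constants may depend on $n,\theta_1,\theta_2$.

\subsection{The area of the singular locus}

A cone metric can be smoothed in an arbitrarily thin tube around $\Sigma$. Write it as $dr^2+u^2d\phi^2+v^2g_\Sigma$, with $\phi$ modulo $2\pi$, $u=\frac\alpha{2\pi}\sinh r$ and $v=\cosh r$. Replace $u$ near its zero by a concave cap with initial slope $1$, keeping the relation $v'=\frac{2\pi}\alpha u$. The resulting Riemannian metric has sectional curvature $\geq-C$, and $\Sigma$ is still totally geodesic. As the tube shrinks, its total scalar curvature per unit volume of $\Sigma$ tends to $2(2\pi-\alpha)$.

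\begin{lemma}\label{lem:area}
Let $W$ be a possibly incomplete hyperbolic cone-manifold, whose singular locus $\Sigma_W$ is a disjoint union of copies of $\Hyp^{n-2}$. Let $r\leq R$, and suppose that the closed ball $B(p,8r)$ is compact. Then
$$\Vol(\Sigma_W\cap B(p,2r))\leq C(R)\,r^{n-2}.$$
Consequently, for $\eta\leq1$ the set $\Sigma_W\cap B(p,r)$ is covered by $C(R,\eta)$ intrinsic balls of radius $\eta r$.
\end{lemma}

\begin{proof}
Petrunin \cite{Pet} proved that, in a complete Riemannian $n$-manifold with sectional curvature $\geq-1$, the integral of the scalar curvature over a unit ball is at most $C(n)$. We rescale so that $r=1$ and smooth the metric $g$. It only remains to make it complete.

By Hessian comparison and \cite{GW}, we can approximate $d(p,\cdot)$ between the radii $3$ and $8$ by a smooth function $\rho$ with $|\nabla\rho|\leq2$ and $\Hess\rho\leq C$. Let $w$ be a fixed smooth non-increasing function of $\rho$, equal to $1$ for $\rho\leq4$ and first vanishing at $\rho=7$. Then $w^{-2}g$ is complete on $\{w>0\}$. Its sectional curvatures are
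$$w^2K+w\big(\Hess w(e_1,e_1)+\Hess w(e_2,e_2)\big)-|\nabla w|^2,$$
which are bounded below. The last assertion follows by taking a maximal $\eta r$-separated set.
\end{proof}

\begin{lemma}\label{lem:short}
In a horizontal pair there is $C$ with the following property. If $r\leq1/C$ and $x\in\tS$ has distance at least $Cr$ from a sheet $Q$, then every loop at $x$ of length at most $r$ has linking number zero with $Q$.
\end{lemma}

\begin{proof}
Otherwise, lift the first $k$ powers of the loop to the infinite cyclic cover of $\tX\smallsetminus Q$. They end on $k$ distinct singular components, within distance $kr$ from a lift of $x$. For a large fixed $k$ and $C>8k$, this contradicts Lemma \ref{lem:area}.
\end{proof}

\subsection{Distance functions along a sheet}

By developing a neighbourhood of a minimising segment in $\Hyp^n$, we get an upper support function for the distance. Hence distance functions are semiconcave along the geodesics of a sheet. Toponogov's hinge comparison also holds when one side is minimising and the other is any geodesic of a sheet.

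\begin{lemma}\label{lem:tangent}
If two directions at a singular point form an angle $\geq\pi-\eta$, then both form an angle $O(\eta)$ with the sheet.
\end{lemma}

\begin{proof}
Let $\psi$ be the angle between the directions, and $a,a'$ their angles with the sheet. Their normal components form an angle at most $\theta_2/2<\pi$. Hence
$$1+\cos\psi\geq1-\cos(a-a')+\big(1+\cos\tfrac{\theta_2}2\big)\sin a\sin a'.\qedhere$$
\end{proof}

The next lemma is where the hypothesis $n\geq4$ enters. Let $P\neq P'$ be sheets and $\Pi\subset P$ a totally geodesic plane. We view $\Pi$ in a Klein model, where $x_0$ is the hyperbolic cosine of the distance from the origin, and put
$$f=\frac{\sinh d(\cdot,P')}{x_0}.$$

\begin{lemma}[Minimum principle]\label{lem:min}
If $\varphi$ has positive definite Euclidean Hessian, then $f-\varphi$ has no local minimum. In particular, an affine function which is $\leq f$ on the boundary of a domain is $\leq f$ on the domain.

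In a cone-manifold with arbitrary angles, there is still no local minimum at a point joined to $P'$ by a shortest path with regular interior.
\end{lemma}

\begin{proof}
Develop a shortest path from $x$ to $P'$. In $\Hyp^n$, the hyperbolic sine of the distance from a subspace of codimension two is the norm of a linear map to $\R^2$. So near $x$ we have $f\leq|w|$, with equality at $x$, for an affine map $w\colon\Pi\to\R^2$ with $w(x)\neq0$. There is a line through $x$ along which $w$ stays proportional to $w(x)$. On this line $|w|-\varphi$ is strictly concave near $x$.
\end{proof}

\section{Compactness}\label{sec:compact}

In this section we prove Theorem \ref{teo:compact}. Fix a sequence $X_j$ of structures as in its statement. All limits are taken along a non-principal ultrafilter. We drop the index $j$, so a point, sheet or group element means a sequence of such objects. The word ``bounded'' and the symbols $O$ and $o$ refer to this sequence.

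\subsection{Branches}

Given $x\in\tS$, consider the points $x'\in\tS$ with $d(x,x')\to0$. Two of them are equivalent if they lie on the same sheet and their intrinsic distance tends to zero. The equivalence classes are the \emph{branches} at $x$. Their number is uniformly bounded by Lemma \ref{lem:area}. Our main goal is to show that there is always only one.

\begin{lemma}\label{lem:small}
Let $x\in P$ and $g\in G$ satisfy $d(x,gx)\to0$. For some bounded $m\geq1$, the element $g^m$ preserves $P$ and $d_P(x,g^mx)\to0$. If $n=4$ and $g$ preserves $P$ and its orientation, we can take $m=1$.
\end{lemma}

\begin{proof}
Two of the points $x,gx,g^2x,\dots$ with bounded exponents represent the same branch. For the last assertion, the displacement of a translation of $\Hyp^2$ is at most that of its non-trivial powers.
\end{proof}

Let $x\in P$ and $x'\in P'$ satisfy $d(x,x')\to0$, where possibly $P=P'$. We identify the pointed spaces $(P,x)$ and $(P',x')$ with $\Hyp^{n-2}$. Then $d$ converges on $P\times P'$ to a function on $\Hyp^{n-2}\times\Hyp^{n-2}$. Its zero set $\mathcal R$ is the \emph{collision set}.

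\begin{lemma}\label{lem:extreme}
Let $z\in\mathcal R$ be a pair of distinct branches. If $\psi$ is smooth and $\psi|_{\mathcal R}$ has a local maximum at $z$, then the Hessian of $\psi$ at $z$ is not positive definite.
\end{lemma}

\begin{proof}
Suppose it is. After a small perturbation the maximum is strict. If $\epsilon_j\to0$ slowly enough, the function $d-\epsilon_j\psi$ has a local minimum at a pair $z_j\to z$ where $d=o(\epsilon_j)$. A minimising segment between the entries of $z_j$ has regular interior, because the branches are distinct.

Since $2(n-2)>n-1$, there is a unit vector $\xi=(v,v')$ tangent to $P\times P'$ such that the components of $v$ and $v'$ normal to the segment are parallel along it. By the second variation formula, the developed length has second derivative at most $d$ in the direction $\xi$. Thus $\epsilon_j\Hess\psi(\xi,\xi)\leq o(\epsilon_j)$, a contradiction.
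\end{proof}

\subsection{Points with one branch}

The pointed spaces $(\tX,x)$ converge to an Alexandrov space $Z$, possibly of lower dimension. The inclusions of $P$ converge to a map $\iota\colon\Hyp^{n-2}\to Z$. We call $y\in\Hyp^{n-2}$ \emph{generic} if $\iota(y)$ is $(n-2,\delta)$-strained for all $\delta>0$.

The points of $Z$ without this property form a set of Hausdorff dimension at most $n-3$ \cite[Section 10]{BGP}. By Lemma \ref{lem:area}, the preimage under $\iota$ of a small ball of radius $r$ has measure $O(r^{n-2})$. So almost every point is generic.

\begin{lemma}\label{lem:generic}
Let $y$ be generic.
\begin{enumerate}
\item For two points representing the same branch at $y$, the ratio between their distance and their intrinsic distance tends to $1$.
\item Let $y'$ represent a branch at $y$, and let $r\to0$. The limit of $(\frac1r\tX,y')$ splits as $\R^{n-2}\times F$. Each branch coming within distance $O(r)$ from $y'$ converges to $\R^{n-2}\times\{p\}$ for some $p\in F$.
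\item If these points $p$ are distinct, the convergence is smooth, and $F$ is an orientable flat surface with exactly these cone points.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift an $(n-2,\delta)$-strainer $(a_i,b_i)$ at $\iota(y)$ to $\tX$. At nearby singular points, Lemma \ref{lem:tangent} shows that the directions to the $a_i$ are close to an orthonormal basis of the sheet. Along a short geodesic of the sheet, $d(a_i,\cdot)$ and $d(b_i,\cdot)$ are semiconcave and have almost opposite derivatives. So both derivatives are almost constant, and the strainer map is almost isometric on each branch. Letting $\delta\to0$ and using the splitting theorem gives (1) and (2).

Assertion (3) is clear if the separation is at least a constant times $r$ on each ball of radius $O(r)$. Indeed, embedded tubes of radius comparable to $r$ then prevent collapse.

Suppose instead that $s=o(r)$ somewhere in such a ball. By the usual point-picking argument, after moving a distance $o(r)$ we find a point $z$ with $s(z)=o(r)$, such that $s\geq s(z)/2$ on $\tS\cap B(z,Rs(z))$ for some $R\to\infty$. Only one branch comes within distance $O(s(z))$ from $z$. So at scale $s(z)$ we have smooth convergence to $\R^{n-2}\times F'$, where $F'$ is a complete flat surface with one cone point, of angle less than $2\pi$. By Gauss--Bonnet and Cohn-Vossen, $F'$ is a Euclidean cone. There is then no geodesic with regular interior joining two singular points, which contradicts the definition of $s(z)$.
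\end{proof}

\begin{lemma}\label{lem:one}
Suppose that every point of $P$ at bounded intrinsic distance from $x$ has only one branch. Then $s(x)$ is bounded away from zero.
\end{lemma}

\begin{proof}
Let $y$ be generic. The separation is bounded below near $y$: otherwise Lemma \ref{lem:generic}, with $r=s(y')$, gives the contradiction at the end of the previous proof. So $\tX$ contains a piece of tube of definite volume, and $Z$ has dimension $n$.

We smooth the metrics in thinner and thinner tubes, and use the following result of Perelman and Kapovitch \cite[Section 3]{Kap}. In a non-collapsing sequence with a lower curvature bound there are smooth strictly convex functions $h_j$ on the balls $B(x,\rho)$, for some fixed $\rho>0$, which converge to a function with a strict minimum $0$ at $\iota(x)$.

For a small fixed $c>0$, the set $U=\{h_j\leq c\}$ is a disc containing a ball of definite radius around $x$. As $x$ has one branch, $U\cap\tS$ is contained in the intrinsic ball of radius $\rho/2$. On this ball $h_j$ is strictly convex. So $h_j$ has a single critical point on $U$ and a single one on $U\cap\tS$, both minima. By Morse theory, $\pi_1(U\smallsetminus\tS)$ is generated by a meridian. A component of the preimage of $U$ in $Y$ thus meets only one lifted sheet.
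\end{proof}

\subsection{Short geodesics}

We first adapt the classical fact that long Margulis tubes have large volume when $n\geq4$ (compare \cite{BS}).

\begin{lemma}\label{lem:tube}
Let $A\subset Y$ be the axis of a loxodromic element whose translation length tends to zero. Then some loxodromic element with axis $A$ displaces by $o(1)$ a singular point whose separation is $o(1)$.
\end{lemma}

\begin{proof}
Suppose not. If a loxodromic element with axis $A$ displaces a singular point by $o(1)$, it then preserves the lifted sheet of that point, which must contain $A$.

Let $a$ be an element with axis $A$ and minimal translation length $\ell$. Put $m=\lfloor\frac{n-1}2\rfloor$. As $n\geq4$, we can fix $\kappa$ with $\frac1{n-1}<\kappa<\frac1{m+1}$. Let $R=\kappa\log(1/\ell)$, and let $\rho$ be the distance from $A$ to the lifted sheets not containing it.

The open $\rho$-neighbourhood of $A$ is a standard tube, either in $\Hyp^n$ or in its universal cover branched along a subspace containing $A$. On it $a^2$ acts with $m$ rotation angles. By Dirichlet's theorem, some power of $a$, corrected by a power of the meridian in the branched case, is a loxodromic element $b$ whose translation length and rotation angles are $O(\ell^{1/(m+1)})$. It displaces by $o(1)$ all points within distance $\min(\rho,R+2)$ from $A$. Therefore $\rho>R+2$.

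Let $T$ be the $R$-neighbourhood of $A$, and suppose that $gT$ meets $T$. Then $b$ and $c_0=gbg^{-1}$ displace by $o(1)$ a regular ball of radius $1/4$. For fixed large $j$, the commutators $c_{i+1}=[b,c_i]$ tend to the identity on a smaller ball, so they are eventually trivial. If $c_{i+1}$ preserves $A$, then so does $c_ibc_i^{-1}$, and hence $c_i$. It follows that $c_0$, and so $g$, preserves $A$.

The quotient of $T$ by the stabiliser of $A$ thus embeds in $X$. Its volume is at least a constant times $\ell e^{(n-1)R}\to\infty$, a contradiction.
\end{proof}

\begin{prop}\label{prop:thick}
The injectivity radius of $\Sigma$ is bounded away from zero.
\end{prop}

\begin{proof}
For $n\geq5$ this follows from Mostow rigidity, so let $n=4$. We call $x\in P$ \emph{thin} if $h=d_P(x,\gamma x)\to0$ for some $\gamma\in G_P\smallsetminus\{1\}$. We can assume that $\gamma$ preserves the orientation of $P$. Points at bounded intrinsic distance from a thin point are thin. We show that a thin point $x$ has one branch.

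\smallskip\noindent\emph{Step 1: all the branches at $x$ lie on $P$.}
Suppose that a path $\beta$ of length $o(1)$ joins $x$ to $P'\neq P$. By Lemma \ref{lem:small} we can assume that $\gamma$ preserves $P'$. The pair is then horizontal; let $Q$ be given by Lemma \ref{lem:cross}.

No $\gamma^iQ$ meets $B(x,10)$, for otherwise about $1/h$ distinct sheets would meet $B(x,11)$, against Lemma \ref{lem:area}. Consider the infinite cyclic cover of $\tX\smallsetminus\bigcup_i\gamma^iQ$ defined by the total linking number, and fix a lift of $P$. By \eqref{eq:link}, the lifts of the paths $\gamma^m\beta$ with $0\leq m\leq1/(2h)$ end on distinct lifts of $P'$. They all lie in a unit ball, again against Lemma \ref{lem:area}.

\smallskip\noindent\emph{Step 2: a generic thin point has one branch.}
Let $x'\in P$ represent a second branch. By Lemma \ref{lem:small}, $h'=d_P(x',\gamma x')\to0$. Choose $m$ such that $mh\to0$ and $d(x,x')=o(mh)$. Comparing the displacements of $\gamma^m$ at $x$ and $x'$ through Lemmas \ref{lem:small} and \ref{lem:generic}(1), we get $h'/h\to1$.

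So the signed distances of $x$ and $x'$ from the axis of $\gamma$ are equal or opposite, up to $o(1)$. If they were equal, $x'$ would be intrinsically $o(1)$-close to some $\gamma^ix$, and the branches would coincide by Lemma \ref{lem:small}. Hence there are exactly two branches.

For $y$ in the segment $[x,\gamma x]\subset P$, consider the shortest paths from $y$ to the second branch. Rescale by their length. By Lemma \ref{lem:generic} we have smooth convergence to $\R^2\times F$, where $F$ is an orientable flat surface with two cone points. Its total curvature lies in $(0,4\pi)$, so it is a plane. The shortest path between the cone points is unique, as two of them would bound a flat bigon.

Now lift $[x,\gamma x]$ to a lifted sheet of $Y$, with meridian $\mu$. We have shown that the lifts of all the shortest paths from $y$ end on a single $\langle\mu\rangle$-orbit of lifted sheets. This orbit is locally constant in $y$. Since $\gamma$ preserves the second branch, a suitable lift of $\gamma$ preserves two lifted sheets. This contradicts Lemma \ref{lem:acyl}.

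\smallskip\noindent\emph{Step 3: every thin point has one branch.}
Let $x'\in P$ represent a second branch; it is also thin. By Lemma \ref{lem:small}, the points $x$ and $x'$ are not both $o(1)$-close to the axis of $\gamma$. Say that $x$ is not. The distance from the axis, minus its value at $x$, converges to a function $\sigma$ such that $e^\sigma$ has positive definite Hessian near $x$.

The set of points with more than one branch is invariant under $\gamma$. Near $x$ it is thus a union of level curves of $\sigma$, and by Step 2 it has measure zero. We can therefore choose levels $\sigma_-<0<\sigma_+$ disjoint from it and arbitrarily close to $0$.

Choose small closed discs $B\ni x$ and $B'\ni x'$ such that the collision set avoids $B\times\partial B'$. This is possible because $x$ has finitely many branches. On the compact set $\mathcal R\cap(B\times B')\cap\{\sigma_-<\sigma<\sigma_+\}$ we maximise
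$$\psi(y,y')=e^{\sigma(y)}-\eta\,d_P(x,y)^2+\epsilon\,d_P(x',y')^2.$$
For small $\eta>0$ and any $\epsilon>0$, the Hessian is positive definite. If $\epsilon$ and $|\sigma_\pm|$ are small enough, the maximum is attained in the interior of $B\times B'$. This contradicts Lemma \ref{lem:extreme}.

\smallskip\noindent\emph{Step 4: conclusion.}
By Lemma \ref{lem:one}, the separation is bounded below at thin points. Suppose that $\Sigma$ has a closed geodesic of length $o(1)$, and let $A\subset Y$ be a lift. A loxodromic element with axis $A$ has infinite order in $G$. So by Lemma \ref{lem:small} every singular point that it displaces by $o(1)$ is thin. This contradicts Lemma \ref{lem:tube}.
\end{proof}

\subsection{A sheet does not collide with itself}

By Proposition \ref{prop:thick}, the metrics on $\Sigma$ converge up to diffeomorphisms. Together with Lemma \ref{lem:area}, this gives the following finiteness property.
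\begin{itemize}
\item[$(*)$] For each $\eta>0$, the pairs $(x,x')\in\tS\times\tS$ with $d(x,x')\leq1$ are covered by the $G$-translates of a bounded number of products of intrinsic $\eta$-balls.
\end{itemize}

\begin{prop}\label{prop:self}
If $x,x'\in P$ and $d(x,x')\to0$, then $d_P(x,x')\to0$.
\end{prop}

\begin{proof}
Suppose not. By $(*)$ and compactness, we can choose such a pair for which $\ell=d_P(x,x')$ is maximal up to $o(1)$. Possibly $\ell\to\infty$. On $P\times P$, based at $(x,x')$, the function $d_P-\ell$ converges to a function $L$. It is a distance function minus a constant, or a sum of two Busemann functions. We have $L\leq0$ on $\mathcal R$; put $\mathcal M=\mathcal R\cap\{L=0\}$.

Near $\mathcal M$ the Hessian of $e^L$ is positive semidefinite. Its kernel is spanned by the vector field $V$ that slides both points at unit speed, in the same direction, along the geodesic through them.

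We claim that $\mathcal M$ is invariant under the flow of $V$. By Bony's theorem \cite{Bon}, it suffices to show that $d\psi(V)=0$ whenever a smooth function $\psi$ has a strict local maximum on $\mathcal M$. If this fails at $z$, then $\Hess e^{K\psi}(V,V)>0$ near $z$ for large $K$. For $K'$ still larger, $e^{K\psi}+K'e^L$ has positive definite Hessian in a fixed neighbourhood of $z$, and its restriction to $\mathcal R$ has a local maximum there. This contradicts Lemma \ref{lem:extreme}.

So the geodesic $c$ of $P$ with $c(0)=x$ and $c(\ell)=x'$ satisfies $d(c(t),c(t+\ell))\to0$ for every fixed $t$. If $\ell$ is bounded, this gives infinitely many branches at $x$.

Suppose that $\ell\to\infty$. By $(*)$ there are fixed $t_1,t_2$, with $t_2\geq t_1+1$, and $\gamma\in G_P$ sending $c(t_1)$ and $c(t_1+\ell)$ within intrinsic distance $O(\eta)$ from $c(t_2)$ and $c(t_2+\ell)$. By the closing lemma, the axis $A$ of $\gamma$ is $O(\eta)$-close to $c$ on $[t_1,t_2+\ell]$. Hence $d(A(t),A(t+\ell))=O(\eta)$ for one period, and so for all $t$. For small $\eta$, arbitrarily many of the points $A(i\ell)$ lie in one unit ball of $\tX$. This contradicts Lemma \ref{lem:area}.
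\end{proof}

\subsection{Distinct sheets do not collide}

We begin by showing that a collision is periodic.

\begin{lemma}\label{lem:chain}
Let $x\in P$ and $x'\in P'\neq P$ satisfy $d(x,x')\to0$, and let $\eta>0$. There are an element $\gamma\neq1$ of $G_P\cap G_{P'}$, with bounded displacement at $x$, and a chain $z_0,\dots,z_m=\gamma z_0$ in $P\times P'$, such that consecutive terms are $\eta$-close and the entries of each term are $\eta$-close in $\tX$.
\end{lemma}

\begin{proof}
A compact component of $\mathcal R$ would lie in a compact, relatively open subset of $\mathcal R$. A strictly convex function would have a maximum there, against Lemma \ref{lem:extreme}. So the component of $(x,x')$ is unbounded. By $(*)$, it contains two points at distance greater than $1$ which are almost equal modulo $G_P\cap G_{P'}$. We join them by a chain in the component.
\end{proof}

In particular, distinct sheets of a malnormal pair do not collide. For the rest of this subsection the pair is horizontal.

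There is a $G_P$-equivariant identification of $\partial P$ with the boundary of the hyperplane of $P$. By Mostow rigidity it is conformal when $n\geq5$. So if the hyperplanes of $P$ and $P'$ cross, their intersection determines a hyperplane $D(P,P')$ of $P$, which is a geodesic when $n=4$. It contains the axis of every non-trivial element of $G_P\cap G_{P'}$.

\begin{lemma}\label{lem:valley}
Let $P,P'$ lie over distinct hyperplanes, and suppose that $g=d(P,P')\to0$. Then the hyperplanes cross, and $D=D(P,P')$ has the following properties.
\begin{enumerate}
\item There is $c>0$ such that $d(x,P')\geq c\min(d_P(x,D),1)$ for all $x\in P$.
\item The quotient $D/(G_P\cap G_{P'})$ has bounded diameter.
\item We have $d(\cdot,P')=O(g)$ uniformly on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chain} and Proposition \ref{prop:thick}, the hyperplanes cross, and every $x\in P$ with $d(x,P')\to0$ is at bounded distance from $D$. So $d(\cdot,P')$ is bounded below outside a $C$-neighbourhood of $D$, for some $C$.

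Let $y$ be the signed distance from $D$. On a plane orthogonal to $D$, the function $\sinh y/x_0$ is affine in the Klein model. It vanishes on $D$, including its ideal endpoints. Applying Lemma \ref{lem:min} to a small multiple of it on $\{0\leq y\leq C\}$, and likewise on the other side, gives (1).

By (1) there is $p\in D$ with $d(p,P')=O(g)$. Let $q\in D$ be at bounded distance from $p$; we can assume that $p\neq q$. Take the plane through $p$ and $q$ orthogonal to $D$, with Klein coordinates $(t,y)$ such that $p=(0,0)$ and $q=(t_1,0)$, $t_1>0$. Put $M=\min(f(q),1)$, and consider a rectangle $[-\frac12,t_1]\times[-y_1,y_1]$ with $y_1$ small and fixed.

By (1) and the Lipschitz property, $f\geq c'M$ on the three sides $t=t_1$ and $y=\pm y_1$. Lemma \ref{lem:min} gives $f\geq\frac12c'M(t+\frac12)$ on the rectangle. Evaluating at $p$, we get $M=O(g)$.

So (3) holds on every ball of bounded radius around $p$. By $(*)$, the image of such a ball in $D/(G_P\cap G_{P'})$ is covered by a number of unit balls independent of the radius. This proves (2), and then (3) follows by periodicity.
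\end{proof}

\begin{prop}\label{prop:distinct}
The distance between distinct sheets is bounded away from zero.
\end{prop}

\begin{proof}
Let $g$ be the minimal distance between two sheets lying over distinct hyperplanes, realised by $P$ and $P'$. Suppose that $g\to0$. Let $\gamma$ be given by Lemma \ref{lem:chain}, and let $A\subset D=D(P,P')$ be its axis in $P$. Let $Q$ be given by Lemma \ref{lem:cross}. Its hyperplane differs from those of $P$ and $P'$, so $Q$ has distance at least $g$ from both.

\smallskip\noindent\emph{Step 1: the linking takes place at one point.}
For $x\in A$, let $\beta_x$ be a shortest path from $x$ to $P'$. It has length $O(g)$ by Lemma \ref{lem:valley}. By Proposition \ref{prop:self} and Lemma \ref{lem:short}, we have $\lk_Q(\beta_x,\beta_y)=0$ whenever the segment $[x,y]$ stays at a definite distance from $Q$. On the other hand, \eqref{eq:link} says that $\lk_Q(\gamma^{-N}\beta_x,\gamma^N\beta_x)=1$ for large $N$. So $d(A,Q)\to0$, and Lemma \ref{lem:valley} applies also to $P$ and $Q$.

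The hyperplane $D(P,Q)$ crosses $A$ at a point $o$. Both project to closed totally geodesic submanifolds of bounded diameter in the convergent manifolds $\Sigma$. Hence the angle at $o$ is bounded away from zero. By Lemma \ref{lem:valley}(1), the axis $A$ approaches $Q$ only at $o$.

Let $x_\pm\in A$ be the two points at distance $1$ from $o$. We conclude that
\begin{equation}\label{eq:jump}
\lk_Q(\beta_-,\beta_+)=\pm1
\end{equation}
for any paths $\beta_\pm$ of length $o(1)$ from $x_\pm$ to $P'$.

\smallskip\noindent\emph{Step 2: an almost shortest path meets $Q$.}
Let $\Pi\subset P$ be the plane containing $A$ and orthogonal to $D$. Take Klein coordinates $(t,y)$ with $o=(0,0)$ and $x_\pm=(\pm t_1,0)$. Let $x^*$ minimise $d(\cdot,P')$ on the disc of radius $\sqrt g$ around $o$ in $\Pi$.

Pass to the double cover of $\tX$ branched along $Q$, and fix a lift of $P$. Of the two lifts of $P'$, choose one nearest to $x^*$. Let $\hat f\geq f$ be the associated function on $\Pi$, so that $\hat f(x^*)=f(x^*)=O(g)$.

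By \eqref{eq:jump}, $\hat f$ is bounded below at one of the points $x_\pm$, say at $x_+$. As in the previous proof, it is then bounded below on the three sides $t=t_1$ and $y=\pm y_1$ of a fixed rectangle $[-t_1,t_1]\times[-y_1,y_1]$. For a large constant $K$, the function
$$\hat f-Kg\,(t+t_1)-g^2(t^2+y^2)$$
is smaller at $x^*$ than anywhere on the boundary. It thus attains its minimum at an interior point $x_1$, where $\hat f=O(g)$.

By Lemma \ref{lem:min}, a shortest path from $x_1$ to the chosen lift of $P'$ cannot have regular interior. It must meet the branch locus, since all the other cone angles are less than $2\pi$. So $x_1$ has distance $O(g)$ from both $P'$ and $Q$. By Lemma \ref{lem:valley}(1), it has distance $O(g)$ from $o$.

Comparing the values at $x_1$ and $x^*$ now gives $\hat f(x_1)\leq\hat f(x^*)+O(g^{3/2})$. By the choice of $x^*$, our path has length at most $d(x_1,P')+o(g)$. Projecting to $\tX$, we obtain $z\in Q$ and $x'\in P'$ such that
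$$d(x_1,z)+d(z,x')\leq d(x_1,x')+o(g).$$

\smallskip\noindent\emph{Step 3: the contradiction.}
Both terms on the left lie between $g$ and $O(g)$. By Toponogov's theorem, the minimising segments from $z$ to $x_1$ and $x'$ form an angle tending to $\pi$. By Lemma \ref{lem:tangent}, the first of them forms an angle $o(1)$ with a geodesic of $Q$. By hinge comparison, this geodesic passes within distance $o(g)$ from $x_1\in P$. This contradicts $d(P,Q)\geq g$. Hence $g$ is bounded away from zero.

\smallskip\noindent\emph{Step 4: sheets over the same hyperplane.}
Finally, suppose that $d(P,P')\to0$ for two sheets over the same hyperplane. Apply Lemma \ref{lem:chain} with a small $\eta$, and join the entries of each $z_i$ by a shortest path $\beta_i$, with $\beta_m=\gamma\beta_0$. The sheets $\gamma^kQ$ of Lemma \ref{lem:cross} have distance at least $g$ from $P$. By Lemma \ref{lem:short}, all the numbers $\lk_{\gamma^kQ}(\beta_i,\beta_{i+1})$ vanish. This contradicts \eqref{eq:link}.
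\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:compact}]
By Propositions \ref{prop:self} and \ref{prop:distinct}, or Lemma \ref{lem:chain} in the malnormal case, every point has one branch. By Lemma \ref{lem:one} the separation is bounded below, so $\Sigma$ has an embedded tube of definite radius. By Lemma \ref{lem:tube} there are no short loxodromic elements. The injectivity radius is therefore bounded below outside the tube, and the volume bound gives a diameter bound. By Cheeger's compactness theorem the complements of the tubes subconverge smoothly. The tubes are standard, so they converge as well.
\end{proof}

\section{Rigidity of the cone angle}\label{sec:rigid}

In this section we deduce the first three theorems of the introduction.

\subsection{Equal cone angles}

Fix a structure with all cone angles equal to $\theta_*$. Consider the nearby tuples $(\rho,(S_i),\theta)$ of the following kind:
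\begin{itemize}
\item $\rho$ is a representation of $\pi_1(X\smallsetminus\Sigma)$ in $\mathrm{Isom}(\Hyp^n)$;
\item $S_i\subset\Hyp^n$ is a subspace of codimension two, preserved by the peripheral subgroup of $\Sigma_i$;
\item the meridian of $\Sigma_i$ is sent to the rotation of angle $\theta$ around $S_i$.
\end{itemize}
Modulo conjugation they form the germ of a real analytic space $\mathcal D$. By the Ehresmann--Thurston principle, $\mathcal D$ parametrises the nearby structures with equal angles.

\begin{lemma}\label{lem:germ}
If $\theta_*\leq2\pi$, then either $\mathcal D$ is a point, or $\theta$ identifies it with a neighbourhood of $\theta_*$ in $\R$.
\end{lemma}

\begin{proof}
A Zariski tangent vector with $d\theta=0$ gives an infinitesimal deformation that preserves the cone angles. Montcouquiol \cite{Mon} proved that every such deformation of a closed hyperbolic cone-manifold with smooth singular locus and angles less than $2\pi$ is trivial, even among Einstein metrics. If $\theta_*=2\pi$, the corresponding cocycle descends to $\pi_1X$ and is trivial by Calabi--Weil rigidity. So $\theta$ embeds $\mathcal D$ as an analytic germ in $\R$.
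\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:rigid}]
Suppose that a structure with $\theta_*<2\pi$ on an admissible pair is not locally rigid. Let $E$ be its invariant \eqref{eq:E}. Let $I\subset(0,2\pi)$ be the set of common angles of the structures on $(X,\Sigma)$ with equal angles and invariant $E$. These structures have volume at most $E$. By Lemma \ref{lem:germ}, $I$ contains an interval.

Let $\theta\in(0,2\pi)$ be an accumulation point of $I$. Theorem \ref{teo:compact} gives a structure with angle $\theta$ and invariant $E$ whose germ $\mathcal D$ is not a point. By Lemma \ref{lem:germ}, $I$ contains a neighbourhood of $\theta$. The set of accumulation points is thus open, closed and non-empty, so $I=(0,2\pi)$.

For every $m\geq2$, the structure with angle $2\pi/m$ is a closed hyperbolic orbifold. We get lattices in $\mathrm{Isom}(\Hyp^n)$ of bounded covolume containing elements of arbitrarily large finite order. But for $n\geq4$ there are only finitely many conjugacy classes of lattices of bounded covolume \cite{Wan}. This proves the first assertion.

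A totally geodesic submanifold of a closed hyperbolic manifold gives a malnormal pair. If it had a non-trivial deformation with equal angles, Lemma \ref{lem:germ} would provide one with angles less than $2\pi$, which we have just excluded.
\end{proof}

\subsection{Odd dimensions}

The volume of a compact hyperbolic $n$-simplex is an analytic function of the Gram matrix of its vertices. It can be continued along every path of complex symmetric matrices with unit diagonal and non-zero principal minors. We use the following theorem of Gaifullin \cite[Theorem 1.2]{Gai}: if $n$ is odd, continuation along a loop based at a simplex of volume $V$ gives a value in $\pm V+i\R$. The sign is given by the parity of the winding number of the determinant.

\begin{proof}[Proof of Theorem \ref{teo:odd}]
Triangulate a given structure by geodesic simplices, with $\Sigma$ as a subcomplex. Nearby structures are described by a representation, the subspaces $S_i$, the numbers $\lambda_i=e^{\sqrt{-1}\alpha_i}$, and an equivariant position of the vertices, with the singular ones on their subspaces. These data form a neighbourhood in a real algebraic set. The $\lambda_i$ and the Gram matrices of the simplices are regular functions on it.

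By \eqref{eq:E}, it suffices to show that $\omega=\sum_iA_i\,d\alpha_i$ vanishes on every real algebraic arc in this neighbourhood. Complexify the arc to a compact Riemann surface $C$. The form $\omega=-\sqrt{-1}\sum_iA_i\,d\lambda_i/\lambda_i$ is meromorphic on $C$, with simple poles and real periods.

Remove the finitely many points where some $\lambda_i$ or some principal minor has a zero or a pole. Continue the identity
$$\sum_{\Delta}\Vol(\Delta)=E-\frac1{n-1}\sum_iA_i\alpha_i$$
twice along a loop based on the arc. The left-hand side changes by an imaginary number, and the right-hand side by a real multiple of the period of $\omega$. So all the periods vanish, including the residues. Then $\omega$ is holomorphic and exact on $C$, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Along the hyperbolic half of a transition, the volume tends to $0$ and the angles tend to $2\pi$. For odd $n$ this contradicts Theorem \ref{teo:odd}. In any dimension, \eqref{eq:E} gives
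$$\Vol(X)=\frac1{n-1}\sum_iA_i(2\pi-\alpha_i).$$
If the angles are equal, they are thus less than $2\pi$ and non-constant. The pair is horizontal by Section \ref{sec:hp}, so this contradicts Theorem \ref{teo:rigid}.
\end{proof}

\section{A half-pipe example in dimension four}\label{sec:example}

In this section we prove Theorem \ref{teo:hp}. We lift the planes of the right-angled dodecahedral tessellation of $\Hyp^3$ to disjoint sheets in a circle bundle. The main point is to choose the cyclic order of the three sheets over each vertex.

\subsection{The cyclic orders}

Let $\Delta$ be the right-angled dodecahedron and $W$ its reflection group. The edge length $\ell$ satisfies $\cosh\ell=\tau$, where $\tau$ is the golden ratio.

Fix two opposite faces, the top and the bottom. We call \emph{spokes} the ten edges with exactly one endpoint on one of them. Each vertex lies on exactly one spoke. Given a spoke $e$, follow each of its four adjacent edges to the face on which it ends. These are the four faces equatorial with respect to the axis through the midpoints of $e$ and of the antipodal spoke $-e$. Let $\chi_e=\chi_{-e}\colon W\to\{\pm1\}$ be the character equal to $-1$ exactly on these four generators.

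For a vertex $x\in e$ and $w\in W$, put $c_w(x)=\chi_e(w)$ if $e$ meets the top, and $c_w(x)=-\chi_e(w)$ otherwise. Thus
\begin{equation}\label{eq:anti}
c_w(-x)=-c_w(x).
\end{equation}
Let $F,G,H$ be the faces around $x$ in anticlockwise order. We give the three planes through $wx$ the cyclic order $(wF,wG,wH)$ if $c_w(x)=1$, and the opposite order otherwise. This is well defined because $\chi_e$ is trivial on the stabiliser of $x$.

Consider an ordered pair $(F,G)$ of planes meeting in a line. At its $k$-th vertex, put $\sigma_k=1$ if the third plane lies between $F$ and $G$, and $\sigma_k=-1$ otherwise. From the definition, $\sigma_{k+1}=-\sigma_k$ on the lines made of spokes, and $\sigma_{k+2}=-\sigma_k$ on the other lines.

\subsection{The gaps}

We call a function on $\Hyp^3$ linear if it is the restriction of a linear form. Let $f$ be the hyperbolic cosine of the distance from the nearest centre of a cell, normalised to be $1$ at the vertices. It will be the length of the fibre. It is linear on each cell, and its normal derivative drops by a constant $a>0$ across each face.

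On the line $F\cap G$, let $u_{FG}$ be linear on each edge, with value $\lambda\sigma_k/2$ at the $k$-th vertex. Here $\lambda=\tau^{-3}$ on the lines of spokes, and $\lambda=\tau^{-2}$ on the others. In both cases
$$\lambda(\sigma_{k+1}+\sigma_{k-1}-2\tau\sigma_k)=(2-2\tau)\sigma_k.$$
Comparing with $f$, we see that the derivative of $u_{FG}$ drops by $a\sigma_k/2$ at the $k$-th vertex.

Define the \emph{gap} $g_{FG}=f/2+u_{FG}$. We have $0<g_{FG}<f$ and $g_{FG}+g_{GF}=f$. At a vertex with cyclic order $(F,G,H)$, the gap $g_{FG}$ is linear across the vertex, and
$$g_{FG}+g_{GH}+g_{HF}=\tfrac32-\tfrac12(\tau^{-3}+2\tau^{-2})=1.$$

\begin{lemma}\label{lem:heights}
On each cell there are linear functions $h_F$, one for each face, such that $h_G-h_F\equiv g_{FG}$ modulo $\Z f$ on every edge $F\cap G$.
\end{lemma}

\begin{proof}
Identify the cell with $\Delta$ and write $c=c_w$. We use cochains on the dual icosahedron, with coboundary $\delta$. By \eqref{eq:anti} we have $\sum_xc(x)=0$. So there is a 1-cochain $m$ with values in $\Z+\frac12$ and $\delta m=c/2$. The three functions $v_{FG}=u_{FG}+m_{FG}f$ around a vertex add up to zero at that vertex.

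Extend $v_{FG}$ to the linear form that vanishes on the normals of $F$ and $G$. Let $\nu_F$ be the form dual to the outward unit normal of $F$. At a vertex we have
$$\delta v=v'_{GH}\,\nu_F+v'_{HF}\,\nu_G+v'_{FG}\,\nu_H,$$
where the primes denote outward derivatives along the edges of the cell. We can turn $v$ into a cocycle by adding to each $v_{FG}$ a combination of $\nu_F$ and $\nu_G$, provided that $\sum v'_{GH}=0$ over the vertices of each face $F$. The cocycle is then $\delta h$, as required.

We check this condition. We have $f'=a/2$ and $\sum m_{GH}=\frac12\sum_{x\in F}c(x)$. Moreover $u'_{GH}=\bar u(x)-ac(x)/4$, where $\bar u(x)$ is the mean of the two one-sided derivatives along the line. So the sum equals $\sum_{x\in F}\bar u(x)$.

If the edge leaving $F$ at $x$ is a spoke, then $\bar u(x)=0$. Otherwise $\bar u(x)=-\tau^{-2}c(x^+)/(2\sinh\ell)$, where $x^+$ is the other endpoint of the edge. For the top and the bottom all terms vanish. For any other face there are four such points $x^+$, and they lie on two pairs of antipodal spokes. The sum vanishes by \eqref{eq:anti}.
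\end{proof}

\subsection{The gluing}

\begin{proof}[Proof of Theorem \ref{teo:hp}]
For each cell, take its preimage in $\HP^4$ modulo the shear $x_4\mapsto x_4+f$. On the wall over each face $F$ we mark the graph of $h_F$. The marked graphs are disjoint, because the gaps lie strictly between $0$ and $f$.

Let two cells share the face $F$. Cut both walls along their marked graphs, and glue them by a shear matching these graphs. The shear is determined up to a multiple of $\nu_F$. For each face $G$ adjacent to $F$, exactly one choice continues the graph over $G$ inside a single 2-plane. Two consecutive faces $G,H$ give the same choice, because the gap between them that does not contain $F$ is linear across their common vertex. So this choice works for all five faces, and we adopt it.

Consider the holonomy around a gap over an edge $F\cap G$. It is a shear preserving the 2-planes of both marked graphs. Its linear function vanishes on the planes $F$ and $G$, so it is trivial. The half-pipe structure thus extends over the edges, and then over the vertices, away from the marked graphs.

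The marked graphs assemble into disjoint spacelike planes. The gluings just above and just below each of them differ by the difference of the linear functions $f$ of the two cells, which is $a\nu_F$ up to sign. So each plane is singular with infinitesimal cone angle of size $a$, always with the same sign, since $f$ always bends the same way.

The construction is invariant under any torsion-free subgroup of finite index of $W$ on which all the $\chi_e$ are trivial. The quotient is the required closed 4-manifold.
\end{proof}

\end{document}
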